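\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\vol}{Vol}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Surface bundles of least volume, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aaber and Dunfield found the closed hyperbolic genus-$g$ surface bundle of
least volume for all large $g$, assuming a lower bound on the volumes of
closed manifolds with $b_1\ge 2$. We give a short proof of their theorem that
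needs no machine computation. Their argument uses Gr\"obner bases to find the
fourth-order term of a Neumann--Zagier expansion. Ours uses only the leading
term and the implicit function theorem. The topology of the examples is read
off from a single ideal octahedron.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bundles of small volume}
By work of J{\o}rgensen and Thurston, every nonempty collection of hyperbolic
3-manifolds has a member of least volume. Aaber and Dunfield \cite{AD} studied
the collection of hyperbolic bundles over the circle whose fiber is the closed
surface $\Sigma_g$ of genus $g$. As is implicit there, all manifolds are
orientable, hyperbolic metrics are complete and of finite volume, and
uniqueness is up to homeomorphism.

For each $g>2$ they defined a $\Sigma_g$-bundle $M_g$, which we recall in
Section~\ref{sec-examples}. It is a Dehn filling of the Whitehead sibling $W$,
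a two-cusped manifold whose volume $V_8\approx 3.663862$ is that of the regular
ideal octahedron. Our purpose is to give a simpler proof of their main result.

\begin{theorem}[Aaber--Dunfield]\label{thm-main}
Suppose that no closed hyperbolic 3-manifold with $b_1\ge2$ has volume less
than $V_8$. If $g$ is sufficiently large, then $M_g$ is the unique hyperbolic
$\Sigma_g$-bundle of least volume.
\end{theorem}

A bundle has $b_1\ge1$, so this follows at once from an unconditional
statement, which is implicit in \cite{AD} and is what we prove.

\begin{theorem}\label{thm-b1}
For all large $g$, the manifold $M_g$ is hyperbolic and $\vol(M_g)<V_8$. Every
other hyperbolic $\Sigma_g$-bundle with $b_1=1$ has strictly larger volume.
\end{theorem}

We also recover the second form in which they state their result.

\begin{corollary}[Aaber--Dunfield]\label{cor-alt}
If the conclusion of Theorem~\ref{thm-main} fails, then some closed hyperbolic
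3-manifold with $b_1\ge2$ is a $\Sigma_g$-bundle of least volume for infinitely
many $g$.
\end{corollary}

We keep the two-step plan of \cite{AD}. A geometric limit, together with Agol's
theorem on two-cusped manifolds, reduces the problem to fillings of $W$
(Theorem~\ref{thm-reduce}). We then compare the volumes of those fillings
(Theorem~\ref{thm-compare}).

The main simplification is in the second step. The fillings are indexed by
integer pairs $(a,b)$ with $a\approx g$. Changing $b$ may move the leading term
of the Neumann--Zagier formula by only about $a^{-4}$, which is the size of the
error term. Aaber and Dunfield saw that the errors for nearby fillings almost
cancel, and proved it by computing the next term from the gluing equations of
$W$. We observe that the error is $a^{-4}$ times an analytic function of
$(1/a,\,b/a)$. Its derivative in $b$ is therefore $O(a^{-5})$, whatever the
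next term may be.

The topology also becomes shorter. One gluing of the octahedron gives the
cusps, symmetries and fibrations of $W$. This replaces the SnapPea data, the
Alexander and Thurston norms, and the explicit surface and braid used in
\cite{AD}. In the limit argument, a single nonseparating surface excludes both
the one-cusped limits and the Whitehead link, so no census of octahedral
manifolds is needed.

\subsection{Related work}
We know of no proof of Theorem~\ref{thm-main} besides the one in \cite{AD}. The
examples, the use of the symmetric relator, and the role of the index-five
cusp lattices all come from that paper. Kin and Takasawa \cite{KT} studied the
same fibered fillings independently. The closest precedent for
Lemma~\ref{lem-volume} is due to Jeon \cite{Jeon}, who used a similar change of
variables to show that the volume of fillings of a one-cusped manifold is
analytic at infinity; his aim was to count fillings of equal volume. Hodgson
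and Masai \cite{HM} play the integrality of filling coefficients against the
Neumann--Zagier error, as we do, though for $W$ they use the fourth-order term
from \cite{AD}. The proof of Lemma~\ref{lem-fiber} is the easy direction of
Brown's criterion \cite{Brown}, written in the Morse-theoretic manner of
\cite{BB}. That criterion was used to detect fibered 3-manifolds in
\cite{Button,DT}.

\section{The Whitehead sibling from an octahedron}\label{sec-W}

It is well known that $W$ can be assembled from one regular ideal octahedron
(see \cite{Agol}), and we take such a gluing as its definition. Place the
vertices at $0,\infty,\pm1,\pm i$, and pair the faces by the M\"obius
transformations
\begin{align*}
x&\colon(0,1,i)\mapsto(-1,0,-i), &
\mu&\colon(\infty,i,-1)\mapsto(\infty,1,-i),\\
y&\colon(0,i,-1)\mapsto(-i,0,1), &
\lambda&\colon(\infty,1,i)\mapsto(\infty,-i,-1).
\end{align*}
Each pairing reverses the boundary orientation of the faces. The twelve edges
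fall into three cycles:
\begin{gather*}
(i,-1)\xrightarrow{y}(0,1)\xrightarrow{x}(-1,0)\xrightarrow{y}(1,-i)
 \xrightarrow{\mu^{-1}}(i,-1),\\
(1,i)\xrightarrow{x}(0,-i)\xrightarrow{y^{-1}}(i,0)\xrightarrow{x}(-i,-1)
 \xrightarrow{\lambda^{-1}}(1,i),\\
(\infty,i)\xrightarrow{\mu}(\infty,1)\xrightarrow{\lambda}(\infty,-i)
 \xrightarrow{\mu^{-1}}(\infty,-1)\xrightarrow{\lambda^{-1}}(\infty,i).
\end{gather*}
Each cycle has four right dihedral angles, and the pairings match up small
horoballs placed symmetrically at the six vertices. By Poincar\'e's polyhedron
theorem \cite[Ch.~11]{Rat}, the quotient $W$ is a hyperbolic manifold of volume
$V_8$, and the cycles give defining relations $\mu=yxy$, $\lambda=xy^{-1}x$ and
$\mu\lambda=\lambda\mu$. Writing capital letters for inverses, we get
\begin{equation}\label{eq-pres}
\pi_1(W)=\langle x,y\mid R\rangle,\qquad R=yxy\cdot xYx\cdot YXY\cdot XyX .
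\end{equation}
This is letter for letter the presentation in \cite[\S2]{AD}. By Mostow--Prasad
rigidity, our manifold and generators are therefore the ones used there. There
are two cusps: $\partial_1W$ comes from the five finite vertices and
$\partial_2W$ from $\infty$. When convenient, we truncate cusps and regard them
as boundary tori.

Identify $H_1(W;\Z)$ with the Gaussian integers $\Z[i]$ by $x\mapsto1$ and
$y\mapsto i$. Read as a path of unit steps in the plane, $R$ runs once around a
cross made of five unit squares. Starting the path at $(-\frac32,-\frac12)$, its
twelve vertices are
\begin{equation}\label{eq-cross}
(\pm\tfrac32,\pm\tfrac12),\qquad(\pm\tfrac12,\pm\tfrac32),\qquad
(\pm\tfrac12,\pm\tfrac12).
\end{equation}
Since the cross is symmetric, each signed permutation of $x,y$ takes $R$ to a
cyclic permutation of $R^{\pm1}$. By rigidity again, all eight maps
$z\mapsto i^nz$ and $z\mapsto i^n\bar z$ of $\Z[i]$ are induced by isometries
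of $W$.

\begin{lemma}\label{lem-cusps}
The groups $H_1(\partial_1W)$ and $H_1(\partial_2W)$ map isomorphically onto the
ideals $L_1=(2+i)$ and $L_2=(2-i)$, each of index five in $\Z[i]$. Under these
maps, the Euclidean structure of each cusp agrees up to scale with that of
$\C$. In particular, both cusps are square.
\end{lemma}

\begin{proof}
The torus $\partial_2W$ is a square whose opposite sides are glued by the
translations $\mu$ and $\lambda$. Their homology classes $1+2i=i(2-i)$ and
$2-i$ form a square basis of $L_2$. The isometry inducing $z\mapsto\bar z$ takes
this cusp to one with image $L_1\ne L_2$, which must be the other cusp.
\end{proof}

\subsection{Fibrations}
We write $\phi=a+bi$ for the class in $H^1(W;\Z)$ with $\phi(x)=a$ and
$\phi(y)=b$. Thus $\phi(z)=\operatorname{Re}(\bar\phi z)$, and the eight
symmetries act on cohomology by the same eight maps. All our classes will be
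primitive, meaning $\gcd(a,b)=1$. Apart from $\pm1$, $\pm i$ and $\pm1\pm i$,
each is carried by a symmetry to one with $0<b<a$.

We use Stallings' theorem \cite{Stallings} in the following form. If $N$ is a
compact irreducible 3-manifold, then an epimorphism $\pi_1(N)\to\Z$ whose kernel
is free of finite rank is induced by a fibration over the circle. The fiber is
connected, and its fundamental group is the kernel.

\begin{lemma}\label{lem-fiber}
A primitive class $\phi=a+bi$ with $0<b<a$ is induced by a fibration of $W$
whose fiber has Euler characteristic $-2a$.
\end{lemma}

\begin{proof}
Let $K$ be the infinite cyclic cover, determined by $\phi$, of the presentation
complex of \eqref{eq-pres}. Its vertices are the integers, and its edges join
each $n$ to $n+a$ and to $n+b$. On the points \eqref{eq-cross}, the function
$\phi$ has a unique maximum and a unique minimum, at $\pm(\frac32,\frac12)$.
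So the boundary of each 2-cell of $K$ visits its highest and lowest vertices
exactly once, and these differ by $w=3a+b$.

For a set $I$ of at least $w$ consecutive integers, let $K_I$ consist of the
cells all of whose vertices lie in $I$. Extending $I$ by one integer at either
end adds one vertex, two edges, and one 2-cell which runs once over each new
edge. The larger complex collapses to the smaller: push in the 2-cell from one
new edge, then retract the other. Hence $K$ is homotopy equivalent to
$K_{\{1,\dots,w\}}$. This is a graph with $w$ vertices and $(w-a)+(w-b)$ edges,
so its Euler characteristic is $a+b-w=-2a$. Thus $\pi_1(K)$ is free of rank
$2a+1$. Stallings' theorem gives the fibration, and the fiber, a bounded surface
with this fundamental group, has $\chi=-2a$.
\end{proof}

\subsection{Closing up the fibers}
The kernel of a primitive class $\phi$ on $\Z[i]$ is generated by $i\phi$. Since
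$L_k$ is an ideal of index five, the unique slope on $\partial_kW$ killed by
$\phi$ is
\begin{equation}\label{eq-slopes}
\gamma_k=m_k\,i\phi,\qquad\text{where}\quad
m_k=\begin{cases}1&\text{if }\phi\in L_k,\\ 5&\text{otherwise.}\end{cases}
\end{equation}
Let $W_\phi$ be the Dehn filling along $\gamma_1$ and $\gamma_2$. Then
$b_1(W_\phi)=1$, and symmetric classes give homeomorphic fillings.

Call $(m_1,m_2)$ the \emph{type} of $\phi$. The ideals $L_1$ and $L_2$ are the
two primes over $5$, and a primitive class cannot lie in
$L_1\cap L_2=5\Z[i]$. So the type is $(5,5)$ if $5\nmid a^2+b^2$, and otherwise
it is $(1,5)$ or $(5,1)$. The last two types are exchanged by
$\phi\mapsto\bar\phi$.

\begin{lemma}\label{lem-genus}
Let $\phi=a+bi$ be primitive with $0<b<a$. Then $W_\phi$ is a $\Sigma_g$-bundle,
where $g=a$ if $5\nmid a^2+b^2$ and $g=a-2$ otherwise.
\end{lemma}

\begin{proof}
The fiber from Lemma~\ref{lem-fiber} meets $\partial_kW$ in parallel curves of
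slope $\gamma_k$. Their number is
\[
[\Z:\phi(L_k)]=[\Z[i]:L_k+\Z\,i\phi]=5/m_k .
\]
Capping them with meridian discs extends the fibration over $W_\phi$, and gives
$2-2g=-2a+5/m_1+5/m_2$.
\end{proof}

\section{The candidates in each genus}\label{sec-examples}

Fix $g>2$. By Lemma~\ref{lem-genus}, the primitive classes $a+bi$ with $0<b<a$
that yield fiber genus $g$ make up two finite sets:
\[
\A_g=\{\,a=g,\ \ 5\nmid a^2+b^2\,\},\qquad
\E_g=\{\,a=g+2,\ \ 5\mid a^2+b^2\,\}.
\]
The set $\A_g$ is never empty. It contains $g+i$ if $g\equiv0,\pm1\bmod5$, it
contains $3+2i$ if $g=3$, and it contains $g+5i$ in all other cases.

\begin{definition}[\cite{AD}]
Let $\phi_g$ be the member of $\E_g$ with least $b$ or, if $\E_g$ is empty, the
member of $\A_g$ with least $b$. Set $M_g=W_{\phi_g}$.
\end{definition}

\begin{remark}
The peripheral bases in \cite{AD} are $(2+i,\,-1+2i)$ and $(1+2i,\,2-i)$. In
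these bases, the slopes \eqref{eq-slopes} are $\frac{a-2b}{2a+b}$ and
$\frac{b-2a}{a+2b}$. For example, if $g\equiv0,1\bmod5$ then $\phi_g=(g+2)+i$,
and we obtain their formula
$M_g=W\bigl(\frac{g}{2g+5},-\frac{2g+3}{g+4}\bigr)$. The proof below does not
require knowing when $\E_g$ is empty, or how large the least $b$ is.
\end{remark}

\section{Reduction to fillings of the sibling}\label{sec-reduce}

The goal of this section is the following.

\begin{theorem}\label{thm-reduce}
For all large $g$, every hyperbolic $\Sigma_g$-bundle with $b_1=1$ and volume at
most $V_8$ is homeomorphic to $W_\phi$ for some $\phi\in\A_g\cup\E_g$.
\end{theorem}

We quote two results, both of which the original proof also uses.

\begin{theorem}[J{\o}rgensen--Thurston {\cite[Chs.~5--6]{Notes}}, {\cite[Ch.~E]{BP}}]
\label{thm-JT}
An infinite sequence of distinct closed hyperbolic 3-manifolds of volume at most
$v$ has a subsequence consisting of Dehn fillings of one cusped hyperbolic
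manifold of volume at most $v$, in which the length of the filling slope tends
to infinity on every cusp.
\end{theorem}

\begin{theorem}[Agol {\cite[Thm.~3.6]{Agol}}]\label{thm-Agol}
The only hyperbolic 3-manifolds with at least two cusps and volume at most $V_8$
are the Whitehead link complement and its sibling.
\end{theorem}

Agol states this for two cusps. If there are more, filling all but two along
long slopes strictly lowers the volume and gives a contradiction. The Whitehead
link has linking number zero, so each of its cusps carries a null-homologous
longitude. Lemma~\ref{lem-cusps} thus confirms, independently of \cite{AD}, that
our $W$ is the sibling.

We also need a standard fact about fibers.

\begin{lemma}\label{lem-surface}
In a $\Sigma_g$-bundle $N$ with $b_1(N)=1$, every closed connected orientable
nonseparating surface $S$ has genus at least $g$. In particular, $N$
determines $g$.
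\end{lemma}

\begin{proof}
The class dual to $S$ is a nonzero multiple of the class of the fibration. It
vanishes on loops in $S$, since these can be pushed off $S$. So $S$ lifts to the
cyclic cover $\Sigma_g\times\R$, and the lift is nonzero in homology because $S$
is. Hence $S$ maps to $\Sigma_g$ with nonzero degree, which forces its genus to
be at least $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reduce}]
Suppose that there are counterexamples $N_n$ with fiber genera $g_1<g_2<\cdots$.
They are distinct by Lemma~\ref{lem-surface}. After passing to a subsequence,
they are fillings of a cusped manifold $N$ as in Theorem~\ref{thm-JT}, with
$\vol(N)\le V_8$. The fibration of $N_n$ gives an epimorphism
$\phi_n\colon H_1(N)\to H_1(N_n)\to\Z$ which kills the filling slopes.

We claim that some boundary torus of $N$ injects on rational first homology. If
not, each boundary torus carries a slope that is zero in $H_1(N;\Q)$. Fix $n$ so
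large that none of these slopes is a filling slope for $N_n$. Then $\phi_n$
kills two independent classes on each torus, so it vanishes on $\partial N$ and
is dual to a closed oriented surface in $N$. As $\phi_n\ne0$, some component $S$
of this surface is nonseparating. It remains nonseparating in every filling of
$N$. By Lemma~\ref{lem-surface}, its genus bounds all the $g_m$, which is
impossible.

The claim excludes the Whitehead link complement. It also excludes manifolds
with one cusp, since by duality the kernel of $H_1(\partial N;\Q)\to H_1(N;\Q)$
is half-dimensional. So $N=W$ by Theorem~\ref{thm-Agol}, and $N_n=W_{\phi_n}$.
The $\phi_n$ are distinct, so for large $n$ a symmetry carries $\phi_n$ to a
class with $0<b<a$. That class lies in $\A_{g_n}\cup\E_{g_n}$ by
Lemmas~\ref{lem-genus} and~\ref{lem-surface}, contrary to the choice of $N_n$.
\end{proof}

\section{Comparing volumes of fillings}\label{sec-volume}

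It remains to single out $M_g$ among the candidates.

\begin{theorem}\label{thm-compare}
For all large $g$, every $W_\phi$ with $\phi\in\A_g\cup\E_g$ is hyperbolic of
volume less than $V_8$, and $\vol(W_\phi)>\vol(M_g)$ unless $\phi=\phi_g$.
Moreover, $\vol(M_g)\to V_8$ as $g\to\infty$.
\end{theorem}

We first recall the general description of hyperbolic Dehn filling due to
Thurston and Neumann--Zagier \cite[\S\S4--5]{NZ}, stated for two cusps. Choose a
suitably oriented homology basis on each cusp. The logarithmic holonomies
$u=(u_1,u_2)$ of the first basis vectors parametrize the deformations of the
complete structure, for $u$ in a small neighborhood $U$ of $0\in\C^2$. The
following hold.
\begin{enumerate}
\item[(i)] The logarithmic holonomy of the second basis vector on cusp $k$ is
$v_k=u_k\tau_k(u)$. Here $\tau_k$ is holomorphic and even in each variable, and
$\tau_k(0)$ is the shape of the cusp, in the upper half-plane.
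\item[(ii)] The volume of the deformed structure is
\[
V(u)=V(0)+\tfrac14\textstyle\sum_k\operatorname{Im}(u_k\bar v_k)
+\operatorname{Im}f(u),
\]
where $f$ is holomorphic and $f(u)=O(|u|^4)$.
\item[(iii)] If $(p_k,q_k)$ are coprime integer pairs and $u\in U$ satisfies
$p_ku_k+q_kv_k=2\pi i$ for $k=1,2$, then the filling along these slopes is
hyperbolic with volume $V(u)$.
\end{enumerate}
For $W$, Lemma~\ref{lem-cusps} lets us take square bases, so $\tau_k(0)=i$. All
we retain from (i) and (ii) is that $\tau_k$ and $V$ are real-analytic, with
\begin{equation}\label{eq-NZ}
\tau_k(u)=i+O(|u|^2),\qquad
V(u)=V_8-\tfrac14\bigl(|u_1|^2+|u_2|^2\bigr)+O(|u|^4).
\end{equation}

\begin{lemma}\label{lem-volume}
Fix a type $(m_1,m_2)$, and put $c=5\pi^2(m_1^{-2}+m_2^{-2})$. There is a
real-analytic function $\rho(s,t)$ on a neighborhood of $\{0\}\times[-1,1]$ in
$\R^2$ with the following property. If $\phi=a+bi$ is primitive of this type,
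$|b|<a$, and $a$ is sufficiently large, then $W_\phi$ is hyperbolic and
\begin{equation}\label{eq-volume}
\vol(W_\phi)=V_8-\frac{c}{a^2+b^2}+\frac1{a^4}\,\rho\Bigl(\frac1a,\frac ba\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $t\in\R$, let $(P_k(t),Q_k(t))$ be the real coordinates of $m_ki(1+it)$ in
the chosen square basis of $L_k$. They are affine functions of $t$, and
$P_k^2+Q_k^2=m_k^2(1+t^2)/5$. Put $s=1/a$ and $t=b/a$. By \eqref{eq-slopes}, the
slope $\gamma_k$ has coordinates $(P_k(t),Q_k(t))/s$, so the equations in (iii)
become
\begin{equation}\label{eq-fill}
u_k-\frac{2\pi i\,s}{P_k(t)+Q_k(t)\,\tau_k(u)}=0\qquad(k=1,2).
\end{equation}

Now treat $s$ and $t$ as real variables. The denominators do not vanish at
$u=0$, so the left sides are analytic near $u=0$, and at $s=0$ they are the
identity map in $u$. The analytic implicit function theorem gives a solution
$u(s,t)$ with $u(0,t)=0$ near each point of $\{0\}\times[-1,1]$. By uniqueness
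and compactness, these local solutions fit together on a rectangle around that
segment.

Since $u=O(s)$, we have $\tau_k(u)=i+O(s^2)$, and \eqref{eq-fill} gives
\[
\frac{|u_k|^2}{4}=\frac{\pi^2s^2}{P_k^2+Q_k^2}+O(s^4)
=\frac{5\pi^2s^2}{m_k^2(1+t^2)}+O(s^4).
\]
By \eqref{eq-NZ}, the analytic function $V(u(s,t))-V_8+cs^2/(1+t^2)$ is $O(s^4)$
for each $t$. It therefore equals $s^4\rho(s,t)$ with $\rho$ analytic.
Evaluating at $(1/a,b/a)$ and applying (iii) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-compare}]
Classes in $\A_g$ have type $(5,5)$, for which $c=2\pi^2/5$. In $\E_g$, replace
each class of type $(5,1)$ by its conjugate; this changes neither $W_\phi$ nor
$|b|$. All classes in $\E_g$ then have type $(1,5)$, for which $c=26\pi^2/5$.
Choose $C$ bounding $|\rho|$ and $|\partial\rho/\partial t|$, for both types, on
some rectangle $[0,s_0]\times[-1,1]$.

By Lemma~\ref{lem-volume}, all these fillings are hyperbolic when $g$ is large.
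Since $a^2<a^2+b^2<2a^2$, formula \eqref{eq-volume} gives
\[
\frac{c}{2a^2}-\frac{C}{a^4}\ \le\ V_8-\vol(W_\phi)\ \le\
\frac{c}{a^2}+\frac{C}{a^4}.
\]
So the volumes are eventually less than $V_8$, and they tend to $V_8$. Also,
$g^2\bigl(V_8-\vol(W_\phi)\bigr)$ is at most $2\pi^2/5+o(1)$ on $\A_g$ and at
least $13\pi^2/5-o(1)$ on $\E_g$. For large $g$, every class in $\E_g$ thus gives
smaller volume than every class in $\A_g$.

Finally, take two classes $\phi=a+bi$ and $\psi=a+di$ in the same family, with
$|b|<|d|$. As $d+b$ is a nonzero integer, $d^2-b^2\ge|d-b|$. Formula
\eqref{eq-volume} and the mean value theorem give
\[
\vol(W_\psi)-\vol(W_\phi)\ \ge\
\frac{c\,(d^2-b^2)}{(a^2+b^2)(a^2+d^2)}-\frac{C\,|d-b|}{a^5}
\ \ge\ \frac{|d-b|}{a^4}\Bigl(\frac c4-\frac Ca\Bigr).
\]
This is positive once $a>4C/c$. Within each family, then, the volume is strictly
increasing in $|b|$, and so $\phi_g$ is the only minimizer.
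\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-b1} and~\ref{thm-main}]
Let $g$ be large. By Theorem~\ref{thm-compare}, $M_g$ is hyperbolic and
$\vol(M_g)<V_8$. Let $N$ be a hyperbolic $\Sigma_g$-bundle with
$\vol(N)\le\vol(M_g)$. If $b_1(N)=1$, then Theorem~\ref{thm-reduce} gives
$N\cong W_\phi$ with $\phi\in\A_g\cup\E_g$, and Theorem~\ref{thm-compare} gives
$N\cong M_g$. Under the hypothesis of Theorem~\ref{thm-main}, the condition
$b_1(N)=1$ is automatic, because $\vol(N)<V_8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-alt}]
If the conclusion fails, Theorem~\ref{thm-b1} shows that some closed fibered
hyperbolic manifold has $b_1\ge2$ and volume less than $V_8$. Let $N$ be one of
least volume. Its fibered classes fill an open cone of dimension at least two,
on which $-\chi$ of the fiber is given by a norm \cite{Norm}. Hence $N$ is a
$\Sigma_g$-bundle for infinitely many $g$. For large such $g$ we have
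$\vol(N)<\vol(M_g)$, since $\vol(M_g)\to V_8$. No $\Sigma_g$-bundle with $b_1=1$
is then smaller than $N$, by Theorem~\ref{thm-b1}, and none with $b_1\ge2$ is
smaller, by the choice of $N$.
\end{proof}

\end{document}
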